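\documentclass[10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\GL{\mathsf{GL}}
\newcommand\GLS{\mathsf{GLS}}
\newcommand\GLP{\mathsf{GLP}}
\newcommand\CS{\mathsf{CS}}
\newcommand\CSM{\mathsf{CSM}}
\newcommand\ER{\mathsf{ER}}
\newcommand\PA{\mathsf{PA}}
\newcommand\sub{\mathrm{Sub}}
\newcommand\lit{\mathrm{Lit}}
\newcommand\req{\mathrm{Req}}
\newcommand\suc{\mathrm{Suc}}
\newcommand\step{\rightsquigarrow}
\newcommand\Dia{\Diamond}
\newcommand\cR{\mathcal{R}}
\newcommand\cH{\mathcal{H}}
\newcommand\cM{\mathcal{M}}

\title{Interpolation for Polymodal Provability Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

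\begin{abstract}
\noindent
Sierra Miranda and Studer proved uniform Lyndon interpolation for the bimodal
logics $\CS$, $\CSM$ and $\ER$. We prove it for any finite number of usual or
strong provability modalities, related by any monotonicity and reflection
schemata, and for Japaridze's logic $\GLP$. The interpolants have $2^{O(n)}$
subformulas, which is optimal. Lyndon interpolation holds for arbitrarily many
modalities, and we determine the linear orders $\Lambda$ for which
$\GLP_\Lambda$ has uniform interpolation. We also give a polarity-preserving
interpretation of $\ER$ in $\CSM$, and we show that four natural bimodal
provability logics lack even Craig interpolation.
\end{abstract}

\section{Introduction}

A polymodal provability logic describes several provability predicates at once.
These can differ in the theory they refer to, as for $\PA$ and $\mathsf{ZF}$.
This leads to the logics $\CS$, $\CSM$ and $\ER$
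\cite{smorynski,carlson,visser}. They can also differ in arithmetical
complexity, as when all true $\Pi_n$-sentences are admitted as axioms. This
leads to Japaridze's logic $\GLP$ \cite{ignatiev}. We treat both kinds of
difference in one family, the \emph{stratified logics}. Each modality has a
level, which stands for its complexity, and any schemata of the forms
$\Box_i\alpha\to\Box_j\alpha$ and $\Box_i(\Box_j\alpha\to\alpha)$ may be
imposed.

For $\GL$, uniform interpolation is due to Shavrukov \cite{shavrukov}, Lyndon
interpolation to Shamkanov \cite{shamkanov}, and uniform Lyndon interpolation
to Kurahashi \cite{kurahashi}. The work closest to ours is that of Sierra
Miranda and Studer \cite{source}. They build non-wellfounded sequent calculi
for $\CS$, $\CSM$ and $\ER$ and derive uniform Lyndon interpolation for these
three logics; in \cite{gls} they do the same for $\GLS$. For $\GLP$, Craig
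interpolation is due to Ignatiev \cite{ignatiev} and uniform interpolation to
Shamkanov \cite{shamkanov}. We know of no earlier proof of Lyndon interpolation
for $\GLP$. As to size, ten Cate, Kuijer and Wolter \cite{size} report that
only non-elementary constructions of uniform interpolants are known, already
for $\GL$.

We obtain the following results. The size of a formula is its number of
distinct subformulas.
\begin{enumerate}
\item Every stratified logic has Lyndon interpolation. It has uniform Lyndon
interpolation if its modalities are finite in number, or more generally
well-quasi-ordered by strength. Both statements survive the addition of
soundness schemata in the style of $\GLS$ (Theorem~\ref{th:main}). This
contains the interpolation theorems of \cite{source,gls}.
\item $\GLP$ has uniform Lyndon interpolation. For a linear order $\Lambda$,
the logic $\GLP_\Lambda$ has this property exactly when every non-maximal
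element of $\Lambda$ has an immediate successor (Theorem~\ref{th:glp}).
\item In $\GLP$, and in each stratified logic with finitely many modalities, a
formula of size $n$ has uniform Lyndon interpolants of size $2^{O(n)}$. This is
optimal for $\GL$, $\CS$, $\CSM$, $\ER$ and $\GLP$
(Proposition~\ref{pr:lower}).
\item There is an interpretation of $\ER$ in $\CSM$ that preserves polarities
(Theorem~\ref{th:er}). This answers the question left open in \cite{source}.
\item Interpolation does not hold for all bimodal provability logics. Of the
six logics of natural pairs of theories collected in \cite[Section~8]{jdj}, two
have uniform Lyndon interpolation and four lack Craig interpolation
(Theorem~\ref{th:six}).
\end{enumerate}

We work with Hintikka sets in place of sequents. The main step is a semantic
cut elimination that applies to all stratified logics at once. As in
\cite{source}, the interpolant solves a system of modal equations. We write the
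solution down directly, and this gives the size bound.

\paragraph{Structure of the paper.}
Section~\ref{sec:prelim} defines the logics and their canonical models.
Section~\ref{sec:cut} contains the cut elimination argument, and
Section~\ref{sec:int} the construction of interpolants.
Section~\ref{sec:bimodal} deals with extensions of $\CSM$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Stratified logics}

Fix a set $I$ of \emph{indices} and a function $\ell$ from $I$ to a linearly
ordered set. We call $\ell(i)$ the \emph{level} of $i$. Formulas are built from
$\top$, $\bot$ and \emph{literals} $p,\neg p$ by means of
$\wedge,\vee,\Box_i,\Dia_i$ ($i\in I$). Negation is defined by the De Morgan
laws, and $\alpha\to\beta$ is $\neg\alpha\vee\beta$. A formula $\Box_i\alpha$
is a \emph{box} and $\Dia_i\alpha$ is a \emph{diamond}, both of level
$\ell(i)$.

We write $\sub(\phi)$ for the set of subformulas of $\phi$, where literals have
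no proper subformulas, and $|\phi|$ for its cardinality. The set of literals in
$\sub(\phi)$ is $\lit(\phi)$. Thus $p$ occurs positively in $\phi$ iff
$p\in\lit(\phi)$, and negatively iff $\neg p\in\lit(\phi)$. Passing between
this language and the one based on $\bot,\to,\Box_i$ preserves polarities and
changes sizes by at most a constant factor.

\begin{definition}
A \emph{stratified logic} is a normal modal logic axiomatized by the schemata
\begin{align*}
&(\mathrm L_i) && \Box_i(\Box_i\alpha\to\alpha)\to\Box_i\alpha
  && \text{for all } i,\\
&(\mathrm C_{i,j}) && \Box_j\alpha\to\Box_i\Box_j\alpha
  && \text{for all $i,j$ with } \ell(j)\le\ell(i),\\
&(\mathrm N_{i,j}) && \Dia_j\alpha\to\Box_i\Dia_j\alpha
  && \text{for all $i,j$ with } \ell(j)<\ell(i),
\end{align*}
together with an arbitrary selection of the schemata
\[
(\mathrm M_{i,j})\quad \Box_i\alpha\to\Box_j\alpha,
\qquad\qquad
(\mathrm{ER}_{i,j})\quad \Box_i(\Box_j\alpha\to\alpha).
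\]
For such a logic $L$ and $J\subseteq I$, let $L[J]$ be the closure under modus
ponens of $L$ and all formulas $\Box_j\alpha\to\alpha$ with $j\in J$. In
particular $L[\varnothing]=L$.
\end{definition}

With one index and no optional schemata we get $\GL$, and $\GLS=\GL[I]$. With
two indices $0,1$ of the same level we get $\CS$,
$\CSM=\CS\oplus\mathrm M_{0,1}$ and $\ER=\CS\oplus\mathrm{ER}_{1,0}$, where
$\oplus$ denotes normal extension. If $I$ is a linear order $\Lambda$, $\ell$
is the identity and we select $\mathrm M_{i,j}$ for all $i<j$, we get
$\GLP_\Lambda$ \cite{bfj}. Finally, $\GLP=\GLP_\omega$.

Until the end of Section~\ref{sec:int}, $L$ is a stratified logic. An index $i$
is \emph{consistent} if $L\nvdash\Box_i\bot$. We define
\[
j\sqsubseteq i \iff L\vdash\Box_jp\to\Box_ip,
\qquad\qquad
J_i=\{j\mid L\vdash\Box_i(\Box_jp\to p)\}.
\]
The relation $\sqsubseteq$ is a preorder. A set $J\subseteq I$ is
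\emph{initial} if every $j\in J$ is consistent and satisfies
$\{k\mid k\sqsubseteq j\}\cup J_j\subseteq J$.

\begin{lemma}\label{lm:indices}
Let $i$ be consistent.
\begin{enumerate}
\item If $j\sqsubseteq i$, then $j$ is consistent, $\ell(j)\le\ell(i)$ and
$J_j\subseteq J_i$.
\item If $j\in J_i$ and $\ell(j)\le\ell(i)$, then $j\sqsubseteq i$.
\item $i\notin J_i$.
\item $J_i$ is initial.
\end{enumerate}
Moreover, if $L[J]$ is consistent, then $L[J]=L[J']$ for some initial $J'$.
\end{lemma}
\begin{proof}
In 1 only the inequality needs an argument. If $\ell(i)<\ell(j)$, then
$\mathrm N_{j,i}$ and $j\sqsubseteq i$ give
$L\vdash\Dia_i\top\to\Box_i\Dia_i\top$. By $\mathrm L_i$ we obtain
$L\vdash\Dia_i\top\to\Box_i\bot$, so $L\vdash\Box_i\bot$. Item 2 follows from
$\mathrm C_{i,j}$, and item 3 from $\mathrm L_i$ with $\alpha=\bot$.

Now let $T\supseteq L$ be closed under modus ponens and substitution, with
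$\bot\notin T$, and put $J'=\{j\mid(\Box_jp\to p)\in T\}$. This set is downward
closed under $\sqsubseteq$. If $j\in J'$ and $L\vdash\Box_j\alpha$, then
$\alpha\in T$. Taking $\alpha=\bot$ and $\alpha=(\Box_kp\to p)$ shows that $J'$
is initial. The choices $T=\{\alpha\mid L\vdash\Box_i\alpha\}$ and $T=L[J]$
give item 4 and the last statement.
\end{proof}

\subsection{Interpolation properties}

\begin{definition}
A \emph{Lyndon interpolant} of a theorem $\phi\to\psi$ is a formula $\iota$
with $\vdash\phi\to\iota$, $\vdash\iota\to\psi$ and
$\lit(\iota)\subseteq\lit(\phi)\cap\lit(\psi)$. For a set $V$ of literals, a
\emph{uniform Lyndon interpolant} of $\phi$ for $V$ is a formula $\iota$ such
that
\begin{enumerate}
\item $\lit(\iota)\subseteq\lit(\phi)\cap V$ and $\vdash\phi\to\iota$;
\item if $\lit(\psi)\subseteq V$ and $\vdash\phi\to\psi$, then
$\vdash\iota\to\psi$.
\end{enumerate}
\emph{Craig} and \emph{uniform} interpolants are defined in the same way, with
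variables in place of literals. A logic has one of these four kinds of
interpolation if interpolants of that kind always exist.
\end{definition}

Note that $\psi$ may contain indices that do not occur in $\phi$.

\subsection{Wellfounded canonical models}

Let $W$ be the set of maximal $L$-consistent sets. Write $xR^c_iy$ if
$\Box_i\alpha\in x$ always implies $\alpha\in y$. By the schemata $\mathrm C$
and $\mathrm N$,
\begin{equation}\label{eq:can}
\parbox{0.86\textwidth}{if $xR^c_iy$, then the boxes of level $\le\ell(i)$ in
$x$ belong to $y$, and the boxes of level $<\ell(i)$ in $y$ belong to $x$.}
\end{equation}
Call $\Sigma$ \emph{adequate} if it is finite and closed under subformulas and
negation. For such a set, let $D_\lambda(x)$ be the set of diamonds of level
$\lambda$ in $x\cap\Sigma$. The Kripke model $\cM_\Sigma$ has domain $W$, makes
$p$ true at $x$ iff $p\in x$, and has the relations
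\[
xR_iy\iff xR^c_iy\ \text{ and }\ D_{\ell(i)}(y)\subsetneq D_{\ell(i)}(x).
\]

\begin{lemma}\label{lm:model}
The following hold in $\cM_\Sigma$.
\begin{enumerate}
\item The relation $R=\bigcup_iR_i$ has no infinite path.
\item If $xR_iyR_jz$ and $\ell(j)\le\ell(i)$, then $xR_jz$.
\item For $\alpha\in\Sigma$, we have $x\Vdash\alpha$ iff $\alpha\in x$.
\end{enumerate}
Consequently, a formula true everywhere in every $\cM_\Sigma$ is a theorem of
$L$.
\end{lemma}
\begin{proof}
Let $xR^c_iy$. By \eqref{eq:can} we have $D_\lambda(y)\subseteq D_\lambda(x)$
for $\lambda\le\ell(i)$, with equality for $\lambda<\ell(i)$. List the numbers
$|D_\lambda(x)|$ for the finitely many levels in $\Sigma$, lowest level first.
This list decreases lexicographically along $R$, which proves 1. Item 2 follows
from \eqref{eq:can} and the same inclusions.

For 3 it suffices to show, by induction, that $\alpha\in x\cap\Sigma$ implies
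$x\Vdash\alpha$. Only diamonds need attention. If $\Dia_i\beta\in x$, then
$\Dia_i(\beta\wedge\Box_i\neg\beta)\in x$ by $\mathrm L_i$. So there is $y$
with $xR_i^cy$, $\beta\in y$ and $\Dia_i\beta\notin y$, and then $xR_iy$. For
the last statement, apply 3 to a set $\Sigma$ containing the formula.
\end{proof}

\section{Semantic cut elimination}\label{sec:cut}

A Hintikka set records only formulas that are required to be true, so it keeps
track of polarities. We show that a wellfounded system of such sets can be
extended until it decides any given formula. Extending partial valuations in
order to eliminate cuts goes back to Sch\"utte \cite{schuette}. Here it takes
the place of the limit constructions used in the semantics of $\ER$ and $\GLP$
\cite{visser,bek10}.

\subsection{Hintikka sets}

\begin{definition}
A \emph{Hintikka set} is a finite set $h$ of formulas that contains neither
$\bot$ nor a pair $p,\neg p$, contains both conjuncts of each of its
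conjunctions, and contains a disjunct of each of its disjunctions. It is
\emph{$J$-closed} if $\Box_j\alpha\in h$ and $j\in J$ imply $\alpha\in h$. For
Hintikka sets $h,g$ we write $h\step_ig$ if $i$ is consistent and
\begin{itemize}
\item[(H1)] $\Box_j\alpha\in h$ and $j\sqsubseteq i$ imply $\alpha\in g$;
\item[(H2)] every box of level $\le\ell(i)$ in $h$ belongs to $g$;
\item[(H3)] every box of level $<\ell(i)$ in $g$ belongs to $h$;
\item[(H4)] $g$ is $J_i$-closed.
\end{itemize}
\end{definition}

\begin{lemma}\label{lm:step}
We have the following.
\begin{enumerate}
\item Whether $h\step_ig$ holds depends on $h$ only through its boxes of level
$\le\ell(i)$.
\item If $h\step_ig\step_jf$ and $\ell(j)\le\ell(i)$, then $h\step_jf$.
\item If $h\step_ig$, $h\step_jf$ and $\ell(j)<\ell(i)$, then $g\step_jf$.
\item If $h\step_ig$ and $j\sqsubseteq i$, then $h\step_jg$.
\item If $J$ is initial, $g$ is $J$-closed and $j\in J$, then $g\step_jg$.
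\item If $h\step_ig$ and $h'\step_ig'$, then $h\cup h'\step_ig\cup g'$,
provided both unions are Hintikka sets.
\item Let $\Phi$ be finite and closed under subformulas. Then $x\cap\Phi$ is a
Hintikka set for $x\in W$, and $xR_i^cy$ implies $x\cap\Phi\step_iy\cap\Phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lm:indices}(1), condition (H1) concerns only boxes of level
$\le\ell(i)$. This gives 1. In 2, the boxes of level $\le\ell(j)$ pass from $h$
to $g$ and those of level $<\ell(j)$ pass from $g$ to $h$, so each condition
for $g\step_jf$ yields the one for $h\step_jf$. Item 3 follows from 1, since
$h$ and $g$ have the same boxes of level $\le\ell(j)$. Item 4 follows from
Lemma~\ref{lm:indices}(1). In 5, (H2) and (H3) are trivial, while (H1) and (H4)
hold because $J$ is initial. For 6, each condition is preserved under unions.
In 7, $i$ is consistent since $\bot\notin y$. Conditions (H2) and (H3) are
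\eqref{eq:can}, and (H1) and (H4) hold by the definitions of $\sqsubseteq$ and
$J_i$.
\end{proof}

\begin{definition}
A \emph{witness} for $\Dia_i\alpha\in h$ is a Hintikka set $g$ with
$h\step_ig$ and $\alpha\in g$. We say that $h$ \emph{decides} $\alpha$ if
$\alpha\in h$ or $\neg\alpha\in h$. For a finite set $\Delta$ of formulas,
$\cR_\Delta$ is the least collection with the following property: if a Hintikka
set decides all members of $\Delta$ and each of its diamonds has a witness in
$\cR_\Delta$, then it belongs to $\cR_\Delta$. The members of
$\cR_\varnothing$ are called \emph{realizable}.
\end{definition}

Since Hintikka sets are finite, $\cR_\Delta$ is generated in $\omega$ stages.
The \emph{rank} of $h\in\cR_\Delta$ is the stage at which it appears. Each
diamond in $h$ has a witness of smaller rank.

\subsection{Deciding one more formula}

\begin{lemma}\label{lm:cut}
Let $J$ be initial, and let the immediate subformulas of $\gamma$ belong to
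$\Delta$. Then every $J$-closed member of $\cR_\Delta$ is contained in a
$J$-closed member of $\cR_{\Delta\cup\{\gamma\}}$.
\end{lemma}
\begin{proof}
Put $\cR=\cR_\Delta$ and $\cR'=\cR_{\Delta\cup\{\gamma\}}$. The letters $h,g,f$
range over $\cR$, and ranks are taken in $\cR$.

Suppose first that $\gamma$ is neither a box nor a diamond. Let $h'=h$ if $h$
decides $\gamma$. Otherwise obtain $h'$ by adding one formula to $h$. If
$\gamma$ is a literal, add $\gamma$. If it is a constant, add $\top$. If
$\{\gamma,\neg\gamma\}=\{\alpha\wedge\beta,\neg\alpha\vee\neg\beta\}$, add the
conjunction when $\alpha,\beta\in h$, and the disjunction otherwise. Then $h'$
is a Hintikka set with the same boxes and diamonds as $h$. Hence $h\step_ig$
implies $h'\step_ig'$, and $h'\in\cR'$ by induction on rank. If $h$ is
$J$-closed, so is $h'$.

Now let $\{\gamma,\neg\gamma\}=\{\Box_j\beta,\Dia_j\neg\beta\}$, so that all
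members of $\cR$ decide $\beta$. Put
\[
h^+=h\cup\{\Box_j\beta\},\qquad h^-=h\cup\{\Dia_j\neg\beta\}.
\]
If $h\step_if$, then the following hold.
\begin{itemize}
\item[(a)] $h^-\step_if^-$.
\item[(b)] Let $f^*\in\{f^+,f^-\}$ be $J_i$-closed. If $\ell(i)\le\ell(j)$,
then $h^-\step_if^*$. If $\ell(i)<\ell(j)$, then $h^+\step_if^*$.
\item[(c)] If $\ell(i)\ge\ell(j)$, and $\beta\in f$ in case $j\sqsubseteq i$,
then $h^+\step_if^+$.
\end{itemize}
Indeed, (H1)--(H4) need only be checked for the new box $\Box_j\beta$. In (b),
condition (H3) does not apply to it, and for $\ell(i)<\ell(j)$ neither do (H1)
and (H2), by Lemma~\ref{lm:indices}(1). In (c), condition (H4) holds by
Lemma~\ref{lm:indices}(2).

For each $h$ and each $\Dia_i\alpha\in h$, fix a witness of smaller rank and
call it an \emph{$i$-child} of $h$. By recursion on rank, call $h$ \emph{safe}
if every $i$-child $f$ of $h$ with $\ell(i)\ge\ell(j)$ is safe and, in case
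$j\sqsubseteq i$, contains $\beta$. Say that $g$ \emph{refutes} $h$ if $g$ is
safe, $\neg\beta\in g$ and $h\step_jg$.

\medskip\noindent
\emph{Claim 1. An unsafe $h$ is refuted by some $g$ of smaller rank.}

We use induction on rank. Let $f$ be an $i$-child that makes $h$ unsafe, so
$\ell(i)\ge\ell(j)$. If $f$ is unsafe, it is refuted by some $g$ of smaller
rank, and $g$ refutes $h$ by Lemma~\ref{lm:step}(2). Otherwise
$j\sqsubseteq i$ and $\neg\beta\in f$, so $f$ refutes $h$ by
Lemma~\ref{lm:step}(4).

\medskip\noindent
\emph{Claim 2. For every $n$ and all $h,g$ of rank at most $n$:
\begin{itemize}
\item[(i)] if $h$ is safe, then $h^+\in\cR'$;
\item[(ii)] if $g$ refutes $h$, then $h^-\in\cR'$;
\item[(iii)] if $J'$ is initial and $h$ is $J'$-closed, then one of $h^+,h^-$
is a $J'$-closed member of $\cR'$.
\end{itemize}}

We use induction on $n$ and prove the three items in order. Recall that an
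$i$-child is $J_i$-closed and that $J_i$ is then initial.

(i) We turn each $i$-child $f$ of $h$ into a witness in $\cR'$. If
$\ell(i)\ge\ell(j)$, then $f^+\in\cR'$ by the induction hypothesis (i), and (c)
applies. If $\ell(i)<\ell(j)$, use the induction hypothesis (iii) with
$J'=J_i$, and then (b).

(ii) Fix $g$ and use a side induction on the rank of $h$. By (i) we have
$g^+\in\cR'$. This set is $J_j$-closed, because $g$ is and $j\notin J_j$. By
(b) it is a witness for $\Dia_j\neg\beta\in h^-$. Now let $f$ be an $i$-child
of $h$. If $\ell(i)\le\ell(j)$, use the main induction hypothesis (iii) with
$J'=J_i$, and then (b). If $\ell(i)>\ell(j)$, then $g$ refutes $f$ by
Lemma~\ref{lm:step}(3). So $f^-\in\cR'$ by the side induction hypothesis, and
(a) applies.

(iii) The set $h^-$ is always $J'$-closed. If $h$ is unsafe, then $h^-\in\cR'$
by Claim 1 and (ii). If $h$ is safe and $h^+$ is $J'$-closed, use (i). In the
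remaining case $h$ is safe, $j\in J'$ and $\neg\beta\in h$. Then $h$ refutes
itself by Lemma~\ref{lm:step}(5), so $h^-\in\cR'$ by (ii).

\medskip
The lemma is item (iii) with $J'=J$.
\end{proof}

\begin{theorem}\label{th:consistent}
If $J$ is initial and $h$ is realizable and $J$-closed, then
$L[J]\nvdash\neg\bigwedge h$.
\end{theorem}
\begin{proof}
Otherwise $L\vdash\rho\to\neg\bigwedge h$ for a conjunction $\rho$ of formulas
$\Box_j\alpha\to\alpha$ with $j\in J$. Fix a derivation of this formula from
instances of the axiom schemata by modus ponens and necessitation. Let $\Delta$
consist of all subformulas of its lines. Applying Lemma~\ref{lm:cut} to the
members of $\Delta$ in order of length, we extend $h$ to a $J$-closed
$h'\in\cR_\Delta$.

Consider the Kripke model on $\cR_\Delta$ with the relations $\step_i$, where
$p$ is true at $g$ iff $p\in g$. By induction on formulas, every member of $g$
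is true at $g$; for boxes use (H1), and for diamonds use the witnesses.

We claim that every line of the derivation is true everywhere. The schemata
$\mathrm C$, $\mathrm N$ and the selected schemata $\mathrm M$ are valid by
Lemma~\ref{lm:step}(2)--(4). The selected schemata $\mathrm{ER}$ are valid by
(H4) and Lemma~\ref{lm:step}(5). Consider an instance of $\mathrm L_i$ in the
derivation, so that $\Box_i\alpha\in\Delta$, and suppose
$g\nVdash\Box_i\alpha$. Choose $f$ of least rank with $g\step_if$ and
$f\nVdash\alpha$. If $\Dia_i\neg\alpha\in f$, a witness of smaller rank would
contradict this choice, since $\step_i$ is transitive. Hence
$\Box_i\alpha\in f$, and $g\nVdash\Box_i(\Box_i\alpha\to\alpha)$. This proves
the claim.

However, $\bigwedge h$ is true at $h'$, and so is $\rho$ by
Lemma~\ref{lm:step}(5). This is a contradiction.
\end{proof}

\section{Interpolation}\label{sec:int}

Fix a formula $\phi$, a set $V$ of literals, and a finite set $K\subseteq I$
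that contains the indices of $\phi$. Put $\Phi=\sub(\phi)$, and let $\cH$ be
the collection of Hintikka subsets of $\Phi$.

\subsection{The preinterpolants}

A \emph{request} is a diamond $\Dia_i\alpha\in\Phi$ or a symbol $\Box_i$ with
$i\in K$. The \emph{operator} $O_r$ of a request $r$ is $\Dia_i$ or $\Box_i$,
respectively, and its level $\ell(r)$ is $\ell(i)$. For $h\in\cH$, let
$\req(h)$ consist of the diamonds in $h$ and all the symbols $\Box_i$ with
$i\in K$. For every $h\in\cH$ and every request we put
\[
\suc(h,\Box_i)=\{g\in\cH\mid h\step_ig\},\qquad
\suc(h,\Dia_i\alpha)=\{g\in\cH\mid h\step_ig,\ \alpha\in g\}.
\]
We want formulas $\kappa_h$ that satisfy
\begin{equation}\label{eq:system}
\kappa_h\ \leftrightarrow\ \bigwedge(h\cap V)\wedge
\bigwedge_{r\in\req(h)}O_r\bigvee_{g\in\suc(h,r)}\kappa_g .
\end{equation}
The shape of these equations follows the preinterpolants of \cite{source}. To
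solve them we start from the classical fact that $\Box\alpha(\top)$ is a
fixpoint of $\Box\alpha(p)$ \cite{smorynski}. We unfold \eqref{eq:system},
remember the requests we have passed, and replace a repeated request by $\top$
or $\bot$. A request is forgotten as soon as we pass a modality of lower level
or the relevant boxes change. This keeps the memory small.

\begin{definition}
For $h\in\cH$ and a set $H$ of requests, put
\[
\kappa(h,H)=\bigwedge(h\cap V)\wedge\bigwedge_{r\in\req(h)}\mu(h,H,r),
\]
where
\[
\mu(h,H,r)=
\begin{cases}
\top&\text{if $r\in H$ is a symbol $\Box_i$},\\
\bot&\text{if $r\in H$ is a diamond},\\
O_r\bigvee_{g\in\suc(h,r)}\kappa(g,H_{h,r,g})&\text{if $r\notin H$}.
\end{cases}
\]
Here $H_{h,r,g}$ is the set of $s\in H\cup\{r\}$ such that $\ell(s)\le\ell(r)$
and $h,g$ have the same boxes of level $\le\ell(s)$. The \emph{preinterpolant}
of $h$ is $\kappa_h=\kappa(h,\varnothing)$.
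\end{definition}

\begin{lemma}\label{lm:size}
The recursion terminates, and $\lit(\kappa_h)\subseteq\lit(\phi)\cap V$. With
$n=|\phi|$ and $k=|K|$, the formulas $\kappa_h$ together have
$O((n+k)2^{3n+k})$ subformulas.
\end{lemma}
\begin{proof}
Let $\lambda_1<\dots<\lambda_m$ be the levels of the indices in $K$. Assign to
$(h,H)$ the list $(b_1,c_1,\dots,b_m,c_m)$, where $b_t$ counts the boxes of
level $\lambda_t$ in $h$ and $c_t$ counts the requests of that level in $H$.
Consider a call to $(g,H_{h,r,g})$ with $\ell(r)=\lambda_t$. By (H2) and (H3),
the entries before $b_t$ do not change. Either $b_t$ increases, or it stays the
same and $c_t$ increases, since $r\notin H$. So the list increases
lexicographically. Its entries are at most $n+k$, and termination follows.

The statement on literals is clear. There are at most $2^n2^{n+k}$ pairs
$(h,H)$, and each contributes $O((n+k)2^n)$ subformulas beyond those of its
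recursive calls.
\end{proof}

\begin{lemma}\label{lm:solve}
$L$ proves \eqref{eq:system} for every $h\in\cH$. Moreover,
$\kappa_{x\cap\Phi}\in x$ for every $x\in W$.
\end{lemma}
\begin{proof}
Work in a model $\cM_\Sigma$. By recursion along $R$, there are unique sets
$A_h\subseteq W$ that make \eqref{eq:system} true everywhere when each
$\kappa_h$ is read as $A_h$. Put $U_{h,r}=\bigcup_{g\in\suc(h,r)}A_g$. Let
$E_{h,r}$ be $U_{h,r}$ if $r$ is a diamond, and $W\setminus U_{h,r}$ otherwise.
A request $r$ with index $i$ is \emph{settled for $h$ at $x$} if $x$ has no
$R_i$-successor in $E_{h,r}$. This means that $O_rU_{h,r}$ is false at $x$ if
$r$ is a diamond, and true at $x$ otherwise. We prove the following by
induction along $R$.
\begin{center}
If all members of $H$ are settled for $h$ at $x$, then $x\Vdash\kappa(h,H)$ iff
$x\in A_h$.
\end{center}
It suffices to show that $\mu(h,H,r)$ and $O_rU_{h,r}$ have the same value at
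$x$ for each $r\in\req(h)$. For $r\in H$ this is the assumption. So let
$r\notin H$ have index $i$, and write $\mu(h,H,r)=O_r\theta$. We first show:
\begin{equation}\label{eq:agree}
\text{if $xR_iy$ and $r$ is settled for $h$ at $y$, then $y\Vdash\theta$ iff
$y\in U_{h,r}$.}
\end{equation}
Let $g\in\suc(h,r)$ and $s\in H_{h,r,g}$. Then $s$ is settled for $h$ at $y$.
For $s=r$ this is assumed, and for $s\in H$ it follows from
Lemma~\ref{lm:model}(2), as $\ell(s)\le\ell(i)$. By Lemma~\ref{lm:step}(1) we
have $\suc(g,s)=\suc(h,s)$, so $s$ is also settled for $g$ at $y$. By the
induction hypothesis, $y\Vdash\kappa(g,H_{h,r,g})$ iff $y\in A_g$. This gives
\eqref{eq:agree}.

If $r$ is settled for $h$ at $x$, then by transitivity it is settled at all
$R_i$-successors of $x$. So \eqref{eq:agree} applies to all of them, and we are
done. Otherwise, transitivity and Lemma~\ref{lm:model}(1) give an
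$R_i$-successor $y\in E_{h,r}$ of $x$ that has no $R_i$-successor in $E_{h,r}$.
Then \eqref{eq:agree} applies to $y$. Hence $O_r\theta$ and $O_rU_{h,r}$ are
both true at $x$ if $r$ is a diamond, and both false otherwise. This completes
the induction.

Taking $H=\varnothing$, we see that $\kappa_h$ defines $A_h$. Thus
\eqref{eq:system} holds in every $\cM_\Sigma$ and is a theorem of $L$.

For the second statement, let $\Sigma$ contain $\Phi$ and all $\kappa_h$. We
show $x\in A_{x\cap\Phi}$ by induction along $R$. The literals in $x\cap\Phi$
are true at $x$. If $xR_iy$, then $x\cap\Phi\step_iy\cap\Phi$ by
Lemma~\ref{lm:step}(7), and $y\in A_{y\cap\Phi}$. This meets the requests
$\Box_i$. It also meets each $\Dia_i\alpha\in x\cap\Phi$, since by
Lemma~\ref{lm:model}(3) some such $y$ contains $\alpha$. So
$x\Vdash\kappa_{x\cap\Phi}$, and Lemma~\ref{lm:model}(3) gives
$\kappa_{x\cap\Phi}\in x$.
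\end{proof}

\subsection{Uniform Lyndon interpolation for stratified logics}

Call an index $i\in I$ \emph{covered} if, for all $h\in\cH$,
\begin{equation}\label{eq:cover}
L\vdash\kappa_h\to\Box_i\bigvee\{\kappa_g\mid g\in\cH,\ h\step_ig\}.
\end{equation}
By Lemma~\ref{lm:solve}, all members of $K$ are covered. For an initial set $J$
we define the interpolant
\[
\iota=\bigvee\{\kappa_h\mid h\in\cH,\ \phi\in h,\ h\text{ is $J$-closed}\}.
\]

\begin{theorem}\label{th:verify}
We have $L[J]\vdash\phi\to\iota$. If $\lit(\psi)\subseteq V$, all indices of
$\psi$ are covered and $L[J]\vdash\phi\to\psi$, then $L[J]\vdash\iota\to\psi$.
\end{theorem}
\begin{proof}
If $x\in W$ contains $L[J]$ and $\phi$, then $x\cap\Phi$ is $J$-closed, so
$\iota\in x$ by Lemma~\ref{lm:solve}. This proves the first statement.

For the second, let $\Psi=\sub(\neg\psi)$. Choose an adequate $\Sigma$ that
contains $\Psi$, the formulas \eqref{eq:system}, and the formulas
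\eqref{eq:cover} for the indices of $\psi$. We show by induction along $R$ in
$\cM_\Sigma$:
\begin{center}
if $h\in\cH$ and $\kappa_h\in x$, then $h\cup(x\cap\Psi)$ is realizable.
\end{center}
Suppose that $a\in h$ is a literal and $\neg a\in x\cap\Psi$. Then
$a\in\lit(\psi)\subseteq V$, so $a\in x$ by \eqref{eq:system}, which is
impossible. Hence the union is a Hintikka set.

Let $\Dia_i\alpha$ belong to it. We find $y\in W$ and $g\in\cH$ with
\[
xR_iy,\qquad h\step_ig,\qquad\kappa_g\in y,\qquad\alpha\in g\cup(y\cap\Psi).
\]
If $\Dia_i\alpha\in h$, they exist by \eqref{eq:system} and
Lemma~\ref{lm:model}(3). If $\Dia_i\alpha\in x\cap\Psi$, choose $y$ with
$xR_iy$ and $\alpha\in y$, and obtain $g$ from \eqref{eq:cover}. In both cases
$g\cup(y\cap\Psi)$ is realizable by the induction hypothesis, and it is a
witness by Lemma~\ref{lm:step}(6) and (7). This completes the induction.

Now suppose $L[J]\nvdash\iota\to\psi$. Then some $x\in W$ contains $L[J]$,
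$\neg\psi$ and a disjunct $\kappa_h$ of $\iota$. The set $h\cup(x\cap\Psi)$ is
realizable and $J$-closed, and it contains $\phi$ and $\neg\psi$. By
Theorem~\ref{th:consistent}, $L[J]\nvdash\phi\to\psi$.
\end{proof}

It remains to choose $K$. Let $F$ be the set of indices of $\phi$. The
\emph{profile} of $i\in I$ records whether $i$ is consistent and, for each
$j\in F$, which of $j\sqsubseteq i$, $j\in J_i$, $\ell(j)\le\ell(i)$ and
$\ell(j)<\ell(i)$ hold. There are finitely many profiles.

\begin{lemma}\label{lm:profile}
If $k\in K$, $k\sqsubseteq i$ and $k,i$ have the same profile, then $i$ is
covered.
\end{lemma}
\begin{proof}
The relations $\step_k$ and $\step_i$ agree on $\cH$. So \eqref{eq:cover} for
$i$ follows from \eqref{eq:cover} for $k$.
\end{proof}

Recall that $\sqsubseteq$ is a \emph{well-quasi-order} iff every
$X\subseteq I$ has a finite subset $X_0$ such that each member of $X$ lies
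above a member of $X_0$.

\begin{theorem}\label{th:main}
Let $L$ be a stratified logic and $J\subseteq I$.
\begin{enumerate}
\item $L[J]$ has Lyndon interpolation.
\item If $I$ is finite, then $L[J]$ has uniform Lyndon interpolation, with
interpolants of size $2^{O(|\phi|+|I|)}$.
\item If $\sqsubseteq$ is a well-quasi-order, then $L[J]$ has uniform Lyndon
interpolation.
\end{enumerate}
\end{theorem}
\begin{proof}
The case of an inconsistent $L[J]$ is trivial, so by Lemma~\ref{lm:indices} we
may assume that $J$ is initial. We apply Lemma~\ref{lm:size} and
Theorem~\ref{th:verify}. For 1, given a theorem $\phi\to\psi$, take
$V=\lit(\psi)$ and let $K$ consist of the indices of $\phi$ and $\psi$. For 2,
take $K=I$. For 3, let $K$ consist of $F$ and a finite set $X_0$ as above for
each class $X$ of indices with the same profile. Then all indices are covered
by Lemma~\ref{lm:profile}.
\end{proof}

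By item 1 and Proposition~\ref{pr:combine} in the appendix, for arbitrary $I$
the logic $L[J]$ has uniform Lyndon interpolation iff it has uniform
interpolation.

\subsection{The logics $\GLP_\Lambda$}

The logic $\GLP_\Lambda$ is conservative over its restriction to any set of
indices \cite[Section~3]{bfj}. Since $\GL\nvdash\Box\bot$, all its indices are
consistent. By Lemma~\ref{lm:indices}(1), $j\sqsubseteq i$ iff $j\le i$. Also
$J_i=\{j\mid j<i\}$. Indeed, for $j<i$ both $\Box_jp$ and $\neg\Box_jp$ imply
$\Box_i(\Box_jp\to p)$. Conversely, $J_i$ is downward closed and does not
contain $i$.

\begin{theorem}\label{th:glp}
For a linear order $\Lambda$, the following are equivalent.
\begin{enumerate}
\item Every non-maximal element of $\Lambda$ has an immediate successor.
\item $\GLP_\Lambda$ has uniform Lyndon interpolation.
\item $\GLP_\Lambda$ has uniform interpolation.
\end{enumerate}
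If they hold, every $\GLP_\Lambda[J]$ has uniform Lyndon interpolants of size
$2^{O(|\phi|)}$. This applies to all ordinals $\Lambda$, and in particular to
$\GLP$.
\end{theorem}
\begin{proof}
Assume 1. Let $K$ consist of $F$ and the immediate successors of the
non-maximal members of $F$, where maximality refers to $\Lambda$. Then
$|K|\le2|\phi|$. We show that every $i\notin F$ is covered. If $i$ is below all
members of $F$, then $h\step_ig$ for all $h,g\in\cH$. In this case
\eqref{eq:cover} holds, because $\bigvee_{g\in\cH}\kappa_g$ is a theorem by
Lemma~\ref{lm:solve}. Otherwise let $j$ be the largest member of $F$ below $i$.
Its immediate successor is at most $i$ and has the same profile as $i$, so
Lemma~\ref{lm:profile} applies. As in Theorem~\ref{th:main}, we obtain 2 and
the statement on $\GLP_\Lambda[J]$. Clearly 2 implies 3.

Now suppose that $\lambda$ is not maximal and has no immediate successor. Write
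$\Box,\Dia$ for $\Box_\lambda,\Dia_\lambda$, and let
\[
\phi=\Dia p\wedge\Box\Box\neg p .
\]
For every $\nu>\lambda$, this formula implies $\Box_\nu\Dia p$ and
$\Box_\nu\Box\neg p$, hence $\Box_\nu\bot$. If 3 holds, there is therefore a
variable-free $\chi$ with $\vdash\phi\to\chi$ and $\vdash\chi\to\Box_\nu\bot$
for all $\nu>\lambda$. Fix $\nu>\lambda$ such that $\chi$ has no index in the
interval $(\lambda,\nu]$. Replacing all boxes with index above $\nu$ by $\top$,
and the corresponding diamonds by $\bot$, maps theorems to theorems. So we may
assume that all indices of $\chi$ are at most $\lambda$, keeping
$\vdash\phi\to\chi$ and $\vdash\chi\to\Box_\nu\bot$ for this $\nu$.

Consider the maximal subformulas of $\chi$ that are boxes or diamonds of level
below $\lambda$. For a truth assignment $c$ to them, let $\delta_c$ be the
conjunction that describes $c$, and let $\chi_c$ result from $\chi$ by
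replacing them with their truth values. By $\mathrm C$ and $\mathrm N$ we have
$\vdash\delta_c\to\Box\delta_c$, and hence
$\vdash\delta_c\to(\chi\leftrightarrow\chi_c)$. Each $\chi_c$ is a
variable-free formula in $\Box$ alone. In $\GL$, such a formula is equivalent
to a Boolean combination of formulas $\Box^m\bot$ \cite{smorynski}. So there is
$n$ such that, for each $c$, the formula $\Dia^n\top$ implies $\chi_c$ or
implies $\neg\chi_c$. Let $\beta$ be the disjunction of the $\delta_c$ for
which it implies $\chi_c$. Then
\[
\vdash\Dia^n\top\to(\chi\leftrightarrow\beta),\qquad\vdash\Dia\beta\to\beta .
\]
Substituting $\Dia^n\top$ for $p$ turns $\phi$ into
$\eta=\Dia^{n+1}\top\wedge\Box^{n+2}\bot$. Thus $\vdash\eta\to\chi$, and so
$\vdash\eta\to\beta$. By $\mathrm N_{\nu,\lambda}$ and
$\mathrm M_{\lambda,\nu}$, the formula $\Dia_\nu\top$ implies $\Dia^m\top$ for
all $m$. By $\mathrm L_\lambda$ it implies $\Dia\eta$. Hence it implies
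$\beta$, then $\chi$, and then $\Box_\nu\bot$. This contradicts the consistency
of $\nu$.
\end{proof}

Uniform interpolation is stated for all linear orders in the last corollary of
\cite[Section~3]{bfj}. Theorem~\ref{th:glp} shows that this needs a
restriction: it fails for $\Lambda=\mathbb Q$. In particular, the hypothesis of
Theorem~\ref{th:main}(3) cannot simply be dropped.

\subsection{Optimality of the size bound}

Exponential lower bounds on interpolants in $\GL$ are known \cite{size}. We
include a short argument of that kind which applies to our logics and uses
formulas of linear size.

\begin{proposition}\label{pr:lower}
In each of $\GL$, $\CS$, $\CSM$, $\ER$ and $\GLP$ there are theorems
$\phi_m\to\psi_m$ of size $O(m)$ all of whose Craig interpolants have size at
least $2^m$. The same bound therefore holds for uniform (Lyndon) interpolants
of $\phi_m$ for the shared variables.
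\end{proposition}
\begin{proof}
Let $k$ range over $\{1,\dots,m\}$, and put
\begin{align*}
\phi_m&=\Dia_0p\wedge\bigwedge_k\bigl((q_k\to\Box_0(p\to r_k))\wedge
(\neg q_k\to\Box_0(p\to\neg r_k))\bigr),\\
\psi_m&=\bigwedge_k\bigl((q_k\to\Box_0(r_k\to s_k))\wedge
(\neg q_k\to\Box_0(\neg r_k\to s_k))\bigr)\to\Dia_0\bigwedge_ks_k .
\end{align*}
The implication holds in every normal logic. Let $\chi$ be a Craig interpolant.
For $a\in\{0,1\}^m$ and $X\subseteq\{0,1\}^m$, take a root whose
$R_0$-successors are the members of $X$, with no other edges. This frame
validates all five logics. At the root let $\bar q$ have the values $a$ and let
$\bar r$ be false. At $b\in X$ let $\bar r$ have the values $b$ and let
$\bar q$ be false.

If $a\in X$, making $p$ true only at $a$ makes $\phi_m$ true at the root. If
$a\notin X$, making $s_k$ true at those $b$ with $b_k=a_k$ makes $\psi_m$ false
at the root. So $\chi$ holds at the root iff $a\in X$. The values at the root
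of the boxes and diamonds in $\sub(\chi)$ do not depend on $a$, and together
with $a$ they determine the value of $\chi$. Hence they determine $X$. As there
are $2^{2^m}$ sets $X$, there are at least $2^m$ such subformulas.
\end{proof}

\section{Extensions of CSM}\label{sec:bimodal}

A \emph{$\CSM$-frame} is a frame in which $R_1\subseteq R_0$, the relation
$R_0$ has no infinite path, and $xR_0yR_jz$ implies $xR_jz$ for $j=0,1$. Such
frames validate $\CSM$. For $L=\CSM$, each $\cM_\Sigma$ is based on such a
frame, so $\CSM$ is complete for them by Lemma~\ref{lm:model}.

\subsection{Interpreting ER in CSM}

Let $L'\supseteq\CSM$. A \emph{polarity-preserving interpretation} of $L'$ in
$\CSM$ is a map $t$ on formulas that commutes with the Boolean connectives and
satisfies
\[
\lit(t(\alpha))\subseteq\lit(\alpha),\qquad
L'\vdash\alpha\leftrightarrow t(\alpha),\qquad
L'\vdash\alpha\ \Longrightarrow\ \CSM\vdash t(\alpha).
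\]
These are the properties used in \cite{source} to pass from $\CS$ to $\CSM$.
They make a uniform Lyndon interpolant $\iota$ of $t(\phi)$ in $\CSM$ into one
of $\phi$ in $L'$. Indeed, if $L'\vdash\phi\to\psi$ and $\lit(\psi)\subseteq V$,
then $\CSM$ proves $t(\phi)\to t(\psi)$ and hence $\iota\to t(\psi)$.

\begin{theorem}\label{th:er}
$\ER$ has a polarity-preserving interpretation in $\CSM$.
\end{theorem}
\begin{proof}
The idea is to express truth in the tail models familiar from the semantics of
$\ER$ \cite{visser}. We define maps $t_k$ for $k\le\omega$. They fix literals
and constants, commute with $\wedge$ and $\vee$, and satisfy
$t_k(\Dia_i\alpha)=\neg t_k(\Box_i\neg\alpha)$. If $\alpha$ has modal depth
$d$, then
\begin{align*}
t_k(\Box_1\alpha)&=\Box_1t_\omega(\alpha),\\
t_k(\Box_0\alpha)&=\Box_0t_0(\alpha)\wedge\bigwedge_{m\le d}\Box_1t_m(\alpha)
\wedge\bigwedge_{m\le d,\ m<k}t_m(\alpha).
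\end{align*}
By induction, $\lit(t_k(\alpha))\subseteq\lit(\alpha)$ and
\begin{equation}\label{eq:stable}
t_k(\alpha)=t_d(\alpha)\quad\text{for } d\le k\le\omega .
\end{equation}
We show that $t_0$ is the required map.

First, $\ER$ proves $t_0(\alpha)\leftrightarrow\alpha$ and
$\Box_1(t_k(\alpha)\leftrightarrow\alpha)$ for all $k$, by simultaneous
induction on $\alpha$. The Boolean cases and the case of $\Box_1$ are
immediate. In $t_k(\Box_0\alpha)$, the first two parts are equivalent to
$\Box_0\alpha\wedge\Box_1\alpha$, hence to $\Box_0\alpha$. The third part is
empty for $k=0$. For $k>0$ and under $\Box_1$, it is equivalent to $\alpha$ and
so follows from $\Box_0\alpha$, by $\mathrm{ER}_{1,0}$.

Second, take a model on a $\CSM$-frame $(X,R_0,R_1)$. Define a model on the
pairs $(x,k)$ with $x\in X$ and $k\le\omega$. The pair $(x,k)$ has the
valuation of $x$, and
\begin{align*}
(x,k)R_0'(y,m)&\iff(xR_0y\text{ and }m=0)\ \text{ or }\ xR_1y\
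\text{ or }\ (x=y\text{ and }m<k),\\
(x,k)R_1'(y,m)&\iff xR_1y\text{ and }m=\omega .
\end{align*}
This is a $\CSM$-frame. Clearly $R_1'\subseteq R_0'$. There is no infinite
path, since each step either moves the first coordinate along $R_0$ or keeps it
and lowers the second. Consider two steps $(x,k)R_0'(y,m)R_j'(z,n)$. If
$z\ne y$, use that $x=y$ or $xR_0y$, so that each $R_i$-successor of $y$ is one
of $x$. If $z=y$, then $j=0$ and $m>n$, so $xR_1y$ or else $x=y$ and $k>m$. In
all cases $(x,k)R_j'(z,n)$.

By induction on $\alpha$, using \eqref{eq:stable}, we have $(x,k)\Vdash\alpha$
iff $x\Vdash t_k(\alpha)$. Here the three parts of $t_k(\Box_0\alpha)$
correspond to the three clauses for $R_0'$. Since
$t_\omega(\alpha)=t_d(\alpha)$ is a conjunct of $t_\omega(\Box_0\alpha)$, every
$(y,\omega)$ satisfies $\Box_0\alpha\to\alpha$. So all instances of
$\mathrm{ER}_{1,0}$, and hence all theorems of $\ER$, hold throughout the new
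model. Thus $\ER\vdash\alpha$ implies that $t_0(\alpha)$ holds throughout the
given model. By completeness, $\CSM\vdash t_0(\alpha)$.
\end{proof}

\subsection{Logics of natural pairs of theories}

Let $\sigma$ range over possibly empty disjunctions of boxes, and $\beta$ over
Boolean combinations of boxes. Consider the schemata
\begin{align*}
&(\mathrm P)\quad\Box_1\alpha\to\Box_0(\Box_1\bot\vee\alpha),&
&(\mathrm R)\quad\Box_1\alpha\to\Box_1\Dia_0\alpha,\\
&(\mathrm S)\quad\Box_1(\Box_0\sigma\to\sigma),&
&(\mathrm E)\quad\Box_1\alpha\to\Box_1(\Box_0(\alpha\to\sigma)\to\sigma),\\
&(\mathrm B)\quad\Box_1\beta\to\Box_0\beta.
\end{align*}
By theorems of Carlson \cite{carlson} and Beklemishev \cite{bek94,bek96}, each
logic below is the provability logic of the pair beside it; see
\cite[Section~8]{jdj}. Our proofs use only the axiomatizations.
\begin{center}
\begin{tabular}{cll}
1&$\ER$&$(\PA,\mathsf{ZF})$\\
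2&$\CSM\oplus\mathrm P\oplus\{\Box_1\Dia_0^n\top\mid n\ge1\}$&
$(\PA,\PA+\mathrm{Con}(\mathsf{ZF}))$\\
3&$\CSM\oplus\mathrm P\oplus\mathrm R$&
$(\PA,\PA+\{\mathrm{Con}^n(\PA)\mid n\ge1\})$\\
4&$\CSM\oplus\mathrm S$&$(\mathsf I\Sigma_1,\mathsf I\Sigma_2)$\\
5&$\CSM\oplus\mathrm E$&$(\mathsf I\Delta_0+\mathsf{EXP},\mathsf{PRA})$\\
6&$\CSM\oplus\mathrm B$&$(\mathsf{PRA},\mathsf I\Sigma_1)$
\end{tabular}
\end{center}
The schema $\mathrm S$ is a bimodal relative of the axiom of the unimodal
provability logic $\mathsf D$. Beklemishev \cite{bek89} showed that
$\mathsf D$ lacks Craig interpolation, and our counterexample for $\mathrm S$
is modelled on that result.

\begin{theorem}\label{th:six}
Logics 1 and 2 have uniform Lyndon interpolation. Logics 3--6 do not have Craig
interpolation.
\end{theorem}
\begin{proof}
\emph{Logics 1 and 2.} The first is covered by Theorem~\ref{th:main}. For the
second, let $t$ fix literals, commute with the Boolean connectives and
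$\Box_0$, and satisfy
\[
t(\Box_1\alpha)=\Box_1t(\alpha)\wedge\Box_0(\Box_1\bot\vee t(\alpha)).
\]
It preserves polarities, and
$\CSM\oplus\mathrm P\vdash\alpha\leftrightarrow t(\alpha)$. Given a model on a
$\CSM$-frame, add to $R_1$ all pairs $(x,y)\in R_0$ such that $y$ has an
$R_1$-successor. The result is a $\CSM$-frame in which the same points have
$R_1$-successors as before, so it validates $\mathrm P$. Also, $\alpha$ holds
at a point of the new model iff $t(\alpha)$ holds there in the old one. Hence
$t$ interprets $\CSM\oplus\mathrm P$ in $\CSM$, and $\CSM\oplus\mathrm P$ has
uniform Lyndon interpolation.

Adding variable-free axioms preserves uniform Lyndon interpolants
\cite{kurahashi}. Indeed, if the extension proves $\phi\to\psi$, then the
original logic proves $\phi\to(\delta\to\psi)$ for some variable-free theorem
$\delta$ of the extension.

\medskip\noindent
\emph{Logics 3--5.} The schema $\mathrm E$ yields $\mathrm S$ for
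$\alpha=\top$, and $\mathrm R$ for $\sigma=\bot$. We treat every logic between
$\CSM\oplus\mathrm S$ or $\CSM\oplus\mathrm R$ and
$L^*=\CSM\oplus\mathrm P\oplus\mathrm E$. Put
\[
\theta_{\mathrm S}(p,q)=\Box_1(\Dia_0p\wedge\Box_0(\Dia_0p\to q)),\qquad
\theta_{\mathrm R}(p,q)=\Box_1p\wedge\Box_1\Box_0(p\to q).
\]
For $Z\in\{\mathrm S,\mathrm R\}$, the logic $\CSM\oplus Z$ proves
\begin{equation}\label{eq:fail}
\theta_Z(p,q)\to(\theta_Z(r,\neg q)\to\Box_1\bot).
\end{equation}
For $\mathrm S$, the two premises give $\Box_1(\neg\sigma\wedge\Box_0\sigma)$
with $\sigma=\Box_0\neg p\vee\Box_0\neg r$. For $\mathrm R$, they give
$\Box_1(p\wedge r)$ and $\Box_1\Box_0\neg(p\wedge r)$.

Take the frame with the following layers:
\[
\{u_{0,0},u_{0,1}\},\ \{u_{1,0},u_{1,1}\},\ \dots,\quad
\{z_0\},\ \{z_1\},\ \dots,\quad\{y_0,y_1\},\quad\{x\}.
\]
The $R_0$-successors of a point are all points in earlier layers, and
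$R_1=\{(x,y_0),(x,y_1)\}$. This is a $\CSM$-frame that validates $\mathrm P$.
Let $Q=\{u_{n,1},z_n\mid n\in\omega\}\cup\{y_1\}$. In the model $M$, let $q$ be
true exactly on $Q$. In $M'$, let $q$ be false exactly on $Q\cup\{x\}$. In both
models let $p$ and $r$ be true exactly at $z_0$ if $Z=\mathrm S$, and exactly
on $Q\cup\{y_0\}$ if $Z=\mathrm R$. All other variables are false. At $x$, the
antecedent of \eqref{eq:fail} is true in $M$ and the consequent is false in
$M'$.

Both models satisfy $L^*$ everywhere. To see this, note that each formula has
the same value at $y_1$ as at almost all $z_n$. This is clear for variables and
for formulas $\Box_1\alpha$. It holds for $\Box_0\alpha$ because the successor
set of $y_1$ is the increasing union of those of the $z_n$. Now $\mathrm E$ is
trivial away from $x$. Suppose that $x\Vdash\Box_1\alpha$ and
$y_b\nVdash\sigma$. Since $y_0$ and $y_1$ have the same successors,
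$y_1\Vdash\alpha\wedge\neg\sigma$. So this formula holds at some $z_n$, and
$y_b\nVdash\Box_0(\alpha\to\sigma)$, as required.

It remains to show that $M$ and $M'$ agree at $x$ on all formulas in the
variable $q$. Give $u_{n,b}$ the \emph{grade} $n$, and give $z_n$ and $y_b$ the
grade $\omega$. We claim that the value of such a formula at a point other than
$x$ depends only on the grade and on the value of $q$ there, not on the model,
and that its values at grade $\omega$ equal those at all large finite grades.
This follows by induction. A formula $\Box_1\alpha$ is true at all these
points. A formula $\Box_0\alpha$ holds at grade $n$ iff $\alpha$ holds at all
smaller grades, for both values of $q$. By the induction hypothesis, it holds
at a point of grade $\omega$ iff $\alpha$ holds at all finite grades, for both
values of $q$.

In both models $q$ is false at $x$, the $R_0$-successors of $x$ realize every
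combination of a grade and a value of $q$, and the $R_1$-successors realize
exactly the two combinations of grade $\omega$. So the models agree at $x$, and
\eqref{eq:fail} has no Craig interpolant.

\medskip\noindent
\emph{Logic 6.} Put $\theta(p,q)=\Box_0(s\to\Dia_0p)\wedge\Box_1(\Dia_0p\to q)$.
Using $\mathrm B$ with $\beta=\neg(\Dia_0p\wedge\Dia_0r)$, we derive
\[
\theta(p,q)\to(\theta(r,\neg q)\to\Box_0\neg s).
\]
Take points $x,a,b,c,u,v$. Let $R_0$ lead from $x$ to all other points, from
$a$ and $b$ to $u$, and from $c$ to $v$. Let $R_1=R_0\setminus\{(x,a)\}$. This
is a $\CSM$-frame, and it validates $\mathrm B$ because $a$ and $b$ have the
same successors. Let $s$ be true only at $a$, and let $p,r$ be true only at
$u$. Let $q$ be true only at $b$ in $M$, and only at $c$ in $M'$. At $x$, the
antecedent is true in $M$ and the consequent is false in $M'$. But
\[
\{(x,x),(a,a),(b,c),(c,b)\}\cup\{u,v\}^2
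\]
is a bisimulation between $M$ and $M'$ for the variables $q,s$. So there is no
Craig interpolant.
\end{proof}

\section{Conclusion and Future Work}

Monotonicity and reflection schemata never destroy Lyndon interpolation in a
stratified logic. With finitely many modalities, and in $\GLP$, the
interpolants can be chosen uniformly and of single exponential size. The
schemata $\mathrm R$, $\mathrm S$, $\mathrm E$ and $\mathrm B$, in contrast,
destroy Craig interpolation over $\CSM$.

Two questions remain open. For infinite sets of indices we have an exact
criterion for uniform interpolation only in the case of $\GLP_\Lambda$. We also
have no arithmetical description of the pairs of theories whose provability
logic has interpolation.

\appendix
\section{Combining uniform and Lyndon interpolation}

\begin{proposition}\label{pr:combine}
Let a logic contain the least normal logic and be closed under modus ponens and
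substitution. If it has uniform interpolation and Lyndon interpolation, then it
has uniform Lyndon interpolation.
\end{proposition}
\begin{proof}
Let $\phi$ and $V$ be given. For each variable $p$ of $\phi$ with
$\{p,\neg p\}\not\subseteq V$, take a fresh variable $p'$. Obtain $\phi^*$ from
$\phi$ by replacing each literal $a$ of such a variable with $a'\wedge a$ if
$a\in V$, and with $a'$ otherwise. Here $a'$ is the corresponding literal of
$p'$. Let $\tau$ substitute for such a $p$ the formula $p'\wedge p$ if
$p\in V$, the formula $p'\vee p$ if $\neg p\in V$, and $p'$ otherwise. By
monotonicity, $\vdash\phi^*\to\tau(\phi)$, and $\vdash\tau(\psi)\to\psi$
whenever $\lit(\psi)\subseteq V$.

Let $\chi$ be a uniform interpolant of $\phi^*$ for the unprimed variables, and
let $\iota$ be a Lyndon interpolant of $\phi^*\to\chi$. Then
$\lit(\iota)\subseteq\lit(\phi)\cap V$, and substituting $p$ for $p'$ gives
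$\vdash\phi\to\iota$. Suppose that $\lit(\psi)\subseteq V$ and
$\vdash\phi\to\psi$. If $\psi$ has no primed variables, then $\phi^*$ implies
$\tau(\phi)$, hence $\tau(\psi)$, hence $\psi$. So $\chi$ implies $\psi$, and
therefore $\iota$ does. If $\psi$ has primed variables, rename them to new
variables, apply the same argument, and substitute back.
\end{proof}

\end{document}
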